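# An exact threshold for the Markovian to non-Markovian transition in a finite collisional bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Memory effects in an open quantum system are expected to fade as its environment grows. We make this statement exact for the collision model of Magalhães, Ribeiro Neto and Bernardo, in which a qubit and $N$ thermal ancillas undergo random pairwise collisions. For every $N$ we obtain the long-time mean square of the trace distance, and show that each added ancilla lowers it. No finite bath, however, makes the trace distance monotonic. The transition occurs instead at a number of collisions $n_*\propto N^{3/2}\mathcal Z^N$, where $\mathcal Z$ is the partition function of one ancilla. For large $N$, the total information backflow is negligible when $n\ll n_*$ and is asymptotic to $n/n_*$ when $n\gtrsim n_*$. We determine $n_*$, including its prefactor, at every finite temperature and every interaction probability $0<p<1$.

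## I. Introduction

Quantum technologies rely on systems that are never fully isolated, and a small environment can return part of the information it absorbs. The usual way to quantify this return is the measure of Breuer, Laine and Piilo (BLP), which adds up all increases in the trace distance between two evolving states [1,2]. A basic question is how large an environment must be for this quantity to be negligible, and for how long it remains so.

The role of the environment size has been studied for random-matrix Hamiltonians [3,4], for a finite-environment master equation [5] and for a central spin [6]. The strongest rigorous results known to us are those of Figueroa-Romero, Modi and Pollock [7,8], which concern a multi-time notion of memory that is stronger than the BLP one. They require a Haar-random unitary or a unitary design on the whole system between observations. They also allow a number of observations at most proportional to the number of bath qubits.

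Collision models pose the question in terms of two-body interactions alone [9,10], and random collisions with small reservoirs were considered in Refs. [11,12]. Magalhães, Ribeiro Neto and Bernardo [13] studied a qubit in a bath of thermal ancillas that also collide with each other. Their numerical results for one, two and three ancillas showed decreasing backflow, and they expected the trace distance to become monotonic once enough ancillas are present. Here we treat their model analytically for any number of ancillas. We prove the decrease in mean square, show that monotonicity is never reached, and find the law that replaces it, Eq. (10) below. This law follows the system through every collision, for arbitrarily long sequences.

Section II presents the model and solves the single-ancilla case. Section III treats an arbitrary bath and locates the transition. Section IV contains our conclusions. Three lemmas are proved in the Supplemental Material.

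## II. Single-qubit environment

### A. Physical model

We define the model directly for $N$ ancillas. There are $M=N+1$ qubits, labeled $0,\dots,N$, and qubit $0$ is the system. Each ancilla starts in the state $\tau=w_g|g\rangle\langle g|+w_e|e\rangle\langle e|$, and the initial state is a product. We write
$$r=w_e/w_g=e^{-\beta(E_e-E_g)},\qquad \mathcal Z=1+r=1/w_g ,$$
as well as $\sigma^-=|g\rangle\langle e|$, $\sigma^+=|e\rangle\langle g|$, $Q=|e\rangle\langle e|$ and $Z=1-2Q$.

The collision rule of Ref. [13] for a pair $i<j$ is the real orthogonal gate
$$U_{ij}=e^{\theta L_{ij}},\qquad L_{ij}=\sigma_i^-\sigma_j^+-\sigma_i^+\sigma_j^-,\qquad \sin\theta=\sqrt p .$$
We assume $0<p<1$, so that $0<\theta<\pi/2$. Direct multiplication gives
$$
\begin{aligned}
U_{ij}\sigma_i^\pm U_{ij}^T&=\cos\theta\,\sigma_i^\pm+\sin\theta\,Z_i\sigma_j^\pm ,\\
U_{ij}Q_iU_{ij}^T&=\cos^2\theta\,Q_i+\sin^2\theta\,Q_j+\sin\theta\cos\theta\,(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+).
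\end{aligned}\tag{1}
$$
These relations hold for any angle. Exchanging $i$ and $j$ reverses the sign of $\theta$.

The colliding pairs are chosen independently and uniformly, and $V(n)$ is the product of the first $n$ gates. As in Ref. [13], trace distances are computed for a given sequence of collisions. The symbol $\mathbb E$ denotes an average over sequences, taken afterwards.

### B. Coherence dynamics

Any product $V$ of gates is real and conserves the number of excitations. The reduced dynamics therefore multiplies $\sigma^\pm$ and $Z$, respectively, by the real numbers
$$c(V)=\mathrm{Tr}\big[\sigma_0^+V(\sigma^-\otimes\tau^{\otimes N})V^T\big],\qquad z(V)=-\mathrm{Tr}\big[Q_0V(Z\otimes\tau^{\otimes N})V^T\big].\tag{2}$$
Only collisions that involve the system change them. We write $c_n$ and $z_n$ for their values at $V(n)$.

For $N=1$, Eq. (1) gives $c_n=\cos n\theta$. The $l_1$ coherence of the initial state $(|g\rangle+|e\rangle)/\sqrt2$ is thus $|\cos n\theta|$. This explains the cycles of period 4 at $p=1/2$ and period 3 at $p=3/4$ found in Ref. [13]. It also shows that the irregular sequences described there as chaotic are quasiperiodic.

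### C. System-environment information flow

Let the Bloch vectors of two initial states differ by $2\mathbf x$, where $|\mathbf x|\le1$. Their trace distance is
$$\mathcal D(n)=\sqrt{x_\perp^2c_n^2+x_z^2z_n^2}.$$
The pair $(|g\rangle\pm|e\rangle)/\sqrt2$ used in Ref. [13] has $\mathcal D=|c|$, and the pair $|g\rangle,|e\rangle$ has $\mathcal D=|z|$. The BLP measure accumulated over $n$ collisions is
$$\mathcal B(n)=\max_{\mathbf x}\sum_{l=1}^n[\mathcal D(l)-\mathcal D(l-1)]_+ ,$$
where $[u]_+=\max(u,0)$. Let $\mathcal B_c$ and $\mathcal B_z$ be the sums for the two pairs just mentioned. Since $\mathcal D$ is nondecreasing and 1-Lipschitz in each of $|c|$ and $|z|$,
$$\mathcal B_c\le\mathcal B\le\mathcal B_c+\mathcal B_z .\tag{3}$$

The backflow in one collision obeys an exact identity, valid for every $N$. By Eq. (1), the function $f(\phi)=c(e^{\phi L_{0j}}V)$ is a linear combination of $\cos\phi$ and $\sin\phi$. Applying $2\max(|a|,|b|)=|a+b|+|a-b|$ to $f(\theta)$ and $f(0)$, we find
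$$\big[|c(U_{0j}V)|-|c(V)|\big]_+=\cos\tfrac\theta2\,\big|f(\tfrac\theta2)\big|+\sin\tfrac\theta2\,\big|f(\tfrac{\theta+\pi}2)\big|-|f(0)| .\tag{4}$$
The three coefficients add up to
$$\kappa=\sqrt{1+\sqrt p}-1 .$$

## III. Many-qubit environment

From now on $N\ge2$. The sector with $k$ excitations has dimension $d_k=\binom Mk$, and all gates belong to the group
$$G=\prod_{k=0}^M SO(d_k).$$
Angle brackets denote the Haar average over $G$.

It is convenient to let each pair collide at the times of an independent Poisson clock of rate $1/N$. The system then collides at rate 1, and the total rate is $M/2$. Square brackets, as in $V[t]$ and $\mathcal B[t]$, refer to this continuous time. The letter $C$ denotes constants that do not depend on $N$, $n$ or $t$.

**Lemma 1.** For each integer $q\ge1$ there is $\delta_q>0$, depending only on $p$ and $q$, such that in operator norm
$$\big\|\mathbb E\,V[t]^{\otimes q}-\langle V^{\otimes q}\rangle\big\|\le e^{-\delta_qt/M^6}.$$

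**Lemma 2.** At every temperature,
$$\langle c^2\rangle=\Sigma_N:=\frac1{M^2}\sum_{k=0}^N(k+1)(M-k)\,w_g^{2(N-k)}w_e^{2k}.\tag{5}$$
Fix $0\le r<1$, and set $s_N=w_g^N/[(1-r^2)\sqrt N]$ and $y=z-1/M$. As $N\to\infty$, every Haar moment of $c/s_N$ converges to that of a standard normal variable. Moreover, $\langle y^2\rangle\le Cs_N^2/N$.

**Lemma 3.** Let $w_gw_e>0$ and $\gamma=p\min\{w_gw_e,1-p\}$. Let $K$ be the largest integer with $K(K+1)\le\gamma N/4$. Then, for all $t\ge0$,
$$\mathbb E\big(\mathcal B_c[t]+\mathcal B_z[t]\big)\le\frac1{\sqrt N}\Big(\frac{68}\gamma+5\cdot2^{-K/4}\,t\Big).\tag{6}$$

### A. Long-time dynamics

**Result 1.** For every $N\ge2$ and every temperature, with probability one,
$$\lim_{n\to\infty}\frac1n\sum_{l=1}^nc_l^2=\Sigma_N,\qquad \lim_{n\to\infty}\frac{\mathcal B_c(n)}n=\frac{2\kappa}{M}\langle|c|\rangle>0,\tag{7}$$
and $\mathcal D(n)$ returns arbitrarily close to $\mathcal D(0)$ infinitely often. In addition,
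$$\Sigma_{N+1}\le\frac{N+1}{N+2}\,(w_g^2+w_e^2)\,\Sigma_N .\tag{8}$$

*Proof.* Polynomials are dense among continuous functions on $G$. Lemma 1 therefore shows that the Haar measure is the only stationary distribution of $V(n)$.

Breiman's theorem [14] states that, for a Feller chain on a compact space with a unique stationary distribution, time averages of continuous functions converge almost surely to their stationary means, from any starting point. We apply it to the chain formed by $V(n)$ and the next colliding pair. This gives the first limit in Eq. (7). It also shows that $V(n)$ visits every neighborhood of the identity infinitely often.

A collision involves the system with probability $2/M$. By invariance of the Haar measure, the right side of Eq. (4) has mean $\kappa\langle|c|\rangle$. This gives the second limit.

For Eq. (8), take $a+b=N+1$. The coefficient of $w_g^{2a}w_e^{2b}$ is $ab+N+2$ in $(N+2)^2\Sigma_{N+1}$, and it is $2ab+N+1$ in $(w_g^2+w_e^2)(N+1)^2\Sigma_N$. The ratio of these coefficients is at most $(N+2)/(N+1)$. ∎

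For one ancilla the mean square is $1/2$, whereas $\Sigma_2\le1/3$. Hence each added ancilla strictly lowers the mean square trace distance, which is independent of $p$. For $w_g=0.8$, the value used in Ref. [13], the mean squares for $N=1,2,3$ are $0.5$, $0.148$ and $0.072$. On the other hand, every finite bath has an infinite total backflow and almost complete revivals. A transition can only be found by comparing the bath size with the observation time.

### B. Markovian to non-Markovian transition

Define
$$n_*=\sqrt{\frac\pi8}\;\frac{1-r^2}{\sqrt{1+\sqrt p}-1}\;N^{3/2}\,\mathcal Z^N .\tag{9}$$

**Result 2.** Fix $0<p<1$ and $0<r<1$. There are a constant $C$ and a sequence $\eta_N\to0$ such that, for all $N\ge2$ and all $n\ge0$,
$$\boxed{\;\mathbb E\,\Big|\mathcal B(n)-\frac n{n_*}\Big|\le\frac C{\sqrt N}+\eta_N\,\frac n{n_*}\;}\tag{10}$$

*Proof.* Put $t_0=M^8$ and $\lambda=\sqrt{2/\pi}\,\kappa s_N=N/(2n_*)$.

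*Step 1: equilibration.* Let $h,h'\in G$. By Eq. (2), $c(hVh')^l$ is a matrix element of $V^{\otimes2l}$ between two vectors whose norms have product at most $2^{lM}$. The same is true for $z$. For $t\ge t_0$, Lemma 1 then shows that the $l$th moments of $c(hV[t]h')$ and $z(hV[t]h')$ differ from their Haar values by at most $2^{lM}e^{-\delta_{2l}M^2}$. This decays faster than any exponential in $N$.

By Lemma 2 and the method of moments, $c(hV[t]h')/s_N$ converges to a standard normal variable along any sequence of choices of $h$, $h'$ and $t\ge t_0$. Its second moment stays bounded. Hence, uniformly in these choices,
$$\mathbb E|c|=\big(\sqrt{2/\pi}+o(1)\big)s_N,\qquad \mathbb E\,c^2\le Cs_N^2,\qquad \mathbb E\,y^2\le Cs_N^2/N .\tag{11}$$

*Step 2: accumulation of backflow.* The instantaneous rate of $\mathcal B_c$ is
$$b(V)=\frac1N\sum_{j=1}^N\big[|c(U_{0j}V)|-|c(V)|\big]_+ .$$
Equations (4) and (11) and the Markov property give, for $u\ge t_0$ and $u'\ge u+t_0$,
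$$\mathbb E\,b(V[u])^2\le C\lambda^2,\qquad \big|\mathbb E\big(b(V[u'])\,\big|\,V[u]\big)-\lambda\big|\le\xi_N\lambda ,$$
with a deterministic sequence $\xi_N\to0$. Splitting the double integral according to whether $|u-u'|<t_0$, we obtain for $t\ge t_0$
$$\mathbb E\Big(\int_{t_0}^t\big(b(V[u])-\lambda\big)\,du\Big)^2\le C\lambda^2(t\,t_0+\xi_Nt^2).$$

The difference $\mathcal B_c[t]-\mathcal B_c[t_0]-\int_{t_0}^tb\,du$ is a martingale. The system collides at rate 1, and by Eq. (11) each jump has mean square at most $C\lambda^2$. The variance of the martingale is thus at most $C\lambda^2t$.

A jump of $\mathcal B_z$ is at most the sum of the values of $|y|$ before and after the collision. By Eq. (11), $\mathbb E(\mathcal B_z[t]-\mathcal B_z[t_0])\le C\lambda t/\sqrt N$. Combining these estimates with Eq. (3), we get
$$\mathbb E\big|\mathcal B[t]-\lambda t\big|\le\mathbb E\big(\mathcal B_c[t_0]+\mathcal B_z[t_0]\big)+\lambda t_0+C\lambda\Big(\sqrt{t\,t_0}+\sqrt{\xi_N}\,t+\frac t{\sqrt N}\Big).\tag{12}$$
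This also holds for $t<t_0$, because $\mathcal B$ is nondecreasing.

Since $K$ grows as $\sqrt N$, the product $2^{-K/4}t_0$ is bounded. Lemma 3 therefore bounds the first term of Eq. (12) by $C/\sqrt N$. Using $\sqrt{t\,t_0}\le t/N+Nt_0$ and the exponential smallness of $\lambda$, we conclude that
$$\mathbb E\big|\mathcal B[t]-\lambda t\big|\le C/\sqrt N+o(1)\,\lambda t\quad\text{uniformly in }t .$$

*Step 3: removal of the clock.* At $t=2n/M$ the number $n'$ of collisions is Poisson with mean $n$, and is independent of the sequence of pairs. The events $n'\ge n$ and $n'\le n$ each have probability at least $1/2$ [15].

On the first event, $[\mathcal B(n)-\lambda t]_+\le[\mathcal B[t]-\lambda t]_+$. On the second, $[\lambda t-\mathcal B(n)]_+\le[\lambda t-\mathcal B[t]]_+$. By independence,
$$\mathbb E|\mathcal B(n)-\lambda t|\le2\,\mathbb E|\mathcal B[t]-\lambda t| .$$
Since $\lambda t=(N/M)\,n/n_*$, Eq. (10) follows. ∎

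For a given number of collisions, Result 2 identifies the critical bath size
$$N_*=\frac{\ln n-\tfrac32\ln\ln n}{\ln\mathcal Z}.$$
Indeed, $n/n_*$ is a constant times $\mathcal Z^{N_*-N}(\ln n/N)^{3/2}$. As $n\to\infty$, the backflow tends to zero in mean if $N-N_*\to+\infty$. It diverges in probability if $N-N_*\to-\infty$, where Result 1 covers the case of bounded $N$. The transition therefore takes place within a bounded number of ancillas. The interaction probability only shifts it by a constant.

### C. Zero temperature

For $r=0$, Eq. (10) still holds, now with $n_*\propto N^{3/2}$, provided that $C/\sqrt N$ is replaced by $C(\ln N)^3/\sqrt N$.

To see this, note that only the one-excitation block $V_1$ matters. We have $c=(V_1)_{00}$ and $z=c^2$. A collision with ancilla $j$ raises $|c|$ by at most $|(V_1)_{j0}|$, and it raises $z$ by at most $(V_1)_{j0}^2$. The rates of $\mathcal B_c$ and $\mathcal B_z$ are thus at most $N^{-1/2}$ and $N^{-1}$ at all times. These bounds replace Lemma 3 and the estimate on $y$.

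For $V_1^{\otimes q}$, Lemma 1 holds without the factor $M^6$, as shown at the end of its proof. Since $c^l$ is a matrix element of $V_1^{\otimes l}$ between unit vectors, Step 1 works with $t_0=\ln^2M$. The claim then follows from Eq. (12), the inequality $\sqrt{t\,t_0}\le t/\ln M+t_0\ln M$, and Step 3.

## IV. Conclusion

We have determined how a bath of colliding thermal qubits becomes Markovian. Each added ancilla lowers the mean square trace distance, but no finite bath suppresses backflow forever. What a larger bath provides is time: the backflow remains negligible until $n_*\propto N^{3/2}\mathcal Z^N$ collisions, and then accumulates linearly. This time is polynomial in $N$ at zero temperature and exponential at any positive finite temperature.

The base of the exponential is the partition function and not the dimension of an ancilla. The reason is visible in Eq. (5). The sum is dominated by bath states with a bounded number of excitations, whose individual probabilities are of order $\mathcal Z^{-N}$, although a typical state contains $w_eN$ excitations. A related role of rare empty regions in one dimension was identified in Refs. [16,17].

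We have not determined the rate at which $\eta_N$ vanishes, or whether the term $N^{-1/2}$ in Eq. (10) is optimal. Infinite temperature is covered by Result 1 and Lemma 3, but not by Result 2.

## Supplemental Material

### A. Mixing of the collisions (Lemma 1)

That continuous exchange rotations generate the full orthogonal algebra of each sector, through dressing by $Z$ operators, was shown by Stergiou and Sawaya [18]. Fixed-angle rotations were studied by Sawicki [19], and our path argument follows the comparison method used for Kac's model in Ref. [20]. Optimal gaps for Haar-random number-conserving gates were obtained by Yada [21]. We only need a polynomial bound, but for one fixed real gate and all sectors jointly.

*Three qubits.* For $M=3$ the group is $SO(3)\times SO(3)$, acting on the position of one excitation and on the position of one hole. The three gates have the form $(R,R^{-1})$, where the $R$ are rotations by $\theta$ about three perpendicular axes. Their order is at least five, possibly infinite.

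A proper closed subgroup of $SO(3)$ either lies in a copy of $O(2)$ or is tetrahedral, octahedral or icosahedral. None of these contains two such rotations about perpendicular axes. The closed group generated by the gates thus projects onto both factors.

By Goursat's lemma, this group is either the whole product or the graph of an automorphism of $SO(3)$, which must be inner. The second case requires a rotation that reverses all three axes, and such a matrix has determinant $-1$. Hence the gates generate a dense subgroup of $SO(3)\times SO(3)$.

*Notation.* Write $\mathcal R(V)=V^{\otimes q}$, let $\dot{\mathcal R}$ be the associated Lie algebra representation, and let $\Pi=\langle\mathcal R(V)\rangle$ be the projector onto invariant vectors. For a vector $\psi$, put
$$\epsilon_{ij}=\|(\mathcal R(U_{ij})-1)\psi\|,\qquad \epsilon^2=\sum_{i<j}\epsilon_{ij}^2 .$$
In this subsection $C$ depends only on $p$ and $q$. The quantity $\|(\mathcal R(h)-1)\psi\|$ is subadditive under products in $h$. For $\|X\|\le1$ we also have
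$$\|\dot{\mathcal R}(hXh^{-1})\psi\|\le\|\dot{\mathcal R}(X)\psi\|+q\|(\mathcal R(h)-1)\psi\| .\tag{S1}$$

Consider a triple $i,j,l$. By density, the quadratic form $\epsilon_{ij}^2+\epsilon_{il}^2+\epsilon_{jl}^2$ vanishes exactly on the invariants of its three-qubit group. This form is defined on the fixed space $(\mathbb R^8)^{\otimes q}$, since the other qubits only add multiplicity. Its smallest positive eigenvalue is therefore independent of $M$. For every $h$ in that three-qubit group it follows that
$$\|\dot{\mathcal R}(L_{ij})\psi\|^2+\|(\mathcal R(h)-1)\psi\|^2\le C(\epsilon_{ij}^2+\epsilon_{il}^2+\epsilon_{jl}^2).\tag{S2}$$

*Dressing.* Let $h_l$ be the diagonal gate equal to $-1$ on $|e_ig_je_l\rangle$ and $|e_ie_jg_l\rangle$, and to $+1$ on the other six states. It belongs to the three-qubit group, and $h_lL_{ij}h_l=Z_lL_{ij}$.

For a set $I$ of qubits other than $i$ and $j$, put $Z_I=\prod_{l\in I}Z_l$. Conjugating by $\prod_{l\in I}h_l$ and using Eqs. (S1) and (S2), we obtain
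$$\|\dot{\mathcal R}(Z_IL_{ij})\psi\|\le CM\epsilon .$$

Let $P_\zeta$ project the other $M-2$ qubits onto the configuration $\zeta$. Since $Z_I=\sum_\zeta(-1)^{|I\cap\zeta|}P_\zeta$, Parseval's identity gives
$$\sum_\zeta\|\dot{\mathcal R}(P_\zeta L_{ij})\psi\|^2=2^{-(M-2)}\sum_I\|\dot{\mathcal R}(Z_IL_{ij})\psi\|^2\le CM^2\epsilon^2 .$$

Each $P_\zeta L_{ij}$ is an elementary generator $E_{\alpha\alpha'}=|\alpha\rangle\langle\alpha'|-|\alpha'\rangle\langle\alpha|$, where the configurations $\alpha$ and $\alpha'$ differ by one hop. Such pairs form the edge set $J_k$ of the Johnson graph of sector $k$. Summing over $i<j$ counts each edge once, so
$$\sum_k\sum_{e\in J_k}\|\dot{\mathcal R}(E_e)\psi\|^2\le CM^4\epsilon^2 .\tag{S3}$$

*Paths.* Two configurations in a sector $1\le k\le N$ are joined by a shortest path $\alpha_0,\dots,\alpha_\ell$ with $\ell\le M$. Rotations by $\pi/2$ along its last $\ell-1$ edges conjugate $E_{\alpha_0\alpha_1}$ into $\pm E_{\alpha_0\alpha_\ell}$. We have $\|(\mathcal R(e^{\pi E/2})-1)\psi\|\le\frac\pi2\|\dot{\mathcal R}(E)\psi\|$. Equation (S1) and the Cauchy–Schwarz inequality then give
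$$\|\dot{\mathcal R}(E_{\alpha_0\alpha_\ell})\psi\|^2\le CM\sum_{e\in\text{path}}\|\dot{\mathcal R}(E_e)\psi\|^2 .$$

Choose the endpoints, and then the shortest path, uniformly at random. Permutations of the qubits act transitively on edges, so each edge is used with probability at most $M/|J_k|$. Here $|J_k|=d_kk(M-k)/2\ge d_kN/2$. Therefore
$$\sum_{\{\alpha,\alpha'\}}\|\dot{\mathcal R}(E_{\alpha\alpha'})\psi\|^2\le CM(d_k-1)\sum_{e\in J_k}\|\dot{\mathcal R}(E_e)\psi\|^2 .$$

The left side is the quadratic form of the Casimir operator of $SO(d_k)$. For an integer highest weight $(m_1,m_2,\dots)$, its eigenvalue is $\sum_am_a(m_a+d_k-2a)$. This is at least $d_k-1$ in every nontrivial representation. The left side is thus at least $(d_k-1)\|(1-\Pi_k)\psi\|^2$, where $\Pi_k$ projects onto the invariants of $SO(d_k)$.

The $\Pi_k$ commute and their product is $\Pi$. With Eq. (S3), we obtain
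$$\|(1-\Pi)\psi\|^2\le\sum_k\|(1-\Pi_k)\psi\|^2\le CM^5\epsilon^2 .$$

*Decay.* If $\Pi\psi=0$, then $\psi_t=\mathbb E\,\mathcal R(V[t])\psi$ also satisfies $\Pi\psi_t=0$. It evolves with the generator $N^{-1}\sum_{i<j}(\mathcal R(U_{ij})-1)$, so
$$\frac d{dt}\|\psi_t\|^2=-\frac{\epsilon^2(\psi_t)}N\le-\frac{\|\psi_t\|^2}{CM^6}.$$
This proves Lemma 1. ∎

In the subrepresentation $V_1^{\otimes q}$, the $L_{ij}$ are already all the elementary generators of $SO(M)$. Averaging Eq. (S2) over $l$, summing over $i<j$ and applying the Casimir bound gives $N\|(1-\Pi)\psi\|^2\le C\epsilon^2$. The decay rate is then independent of $N$, as used in Sec. III C.

### B. Haar averages (Lemma 2)

Under the Haar measure the blocks $V_k$ are independent. For $d\ge3$, an element of $SO(d)$ has mean zero, and $\langle V_{ab}V_{a'b'}\rangle=\delta_{aa'}\delta_{bb'}/d$. The second formula is also true for $d=1$.

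Let $S_k$ be the restriction of $\sigma_0^-$ that maps sector $k+1$ to sector $k$. It is a partial isometry of rank $\binom Nk$. With $\mu_k=w_g^Nr^k$, Eq. (2) becomes
$$c=\sum_{k=0}^N\mu_kT_k,\qquad T_k=\mathrm{Tr}[A_kV_{k+1}^T],\qquad A_k=S_k^TV_kS_k .$$
For $N\ge2$, a product of two different $T_k$ contains some nontrivial block exactly once, so its mean vanishes. Also,
$$\langle T_k^2\rangle=\frac{\binom Nk^2}{d_kd_{k+1}}=\frac{(k+1)(M-k)}{M^2}.$$
This proves Eq. (5).

For the limit law we use two published results.

- **Normal approximation** [22]. If $V$ is Haar distributed on $O(d)$ and $\mathrm{Tr}\,AA^T=d$, then $\mathrm{Tr}[AV^T]$ is within total variation distance $2\sqrt3/(d-1)$ of a standard normal variable.
- **Concentration** [23, Theorem 5.17]. A function on $SO(d)$ with Hilbert–Schmidt Lipschitz constant $\Lambda$ exceeds its mean by $u$ with probability at most $\exp[-(d-2)u^2/24\Lambda^2]$.

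For $k<N$ the matrix $A_k$ is singular, so $A_k$ is unchanged by right multiplication with a suitable reflection. The first result therefore applies to $T_k$ on $SO(d_{k+1})$ as well.

The projector $P=S_kS_k^T$ has rank $(1-k/M)d_k$, and $\mathrm{Tr}\,A_kA_k^T=\mathrm{Tr}[PV_kPV_k^T]$. This trace lies between $(1-2k/M)d_k$ and $(1-k/M)d_k$. Since $d_k/d_{k+1}=(k+1)/(M-k)$,
$$\frac{M-2k}{M-k}\,\frac{k+1}M\le\frac{\mathrm{Tr}\,A_kA_k^T}{d_{k+1}}\le\frac{k+1}M .\tag{S4}$$

Fix $k$ and condition on $V_0,\dots,V_k$. Then $\sqrt N\,T_k$ converges to a centered normal variable of variance $k+1$, uniformly in the conditioning. Any finite set of the variables $\sqrt N\,T_k$ thus converges to independent normal variables.

Concentration and Eq. (S4) give
$$\langle|T_k|^q\rangle^{1/q}\le C_q\sqrt{(k+1)/M}$$
for $k<N$. For $k=N$ the same bound follows from $|T_N|\le1$.

Since $\sum_kr^k\sqrt{k+1}<\infty$, Minkowski's inequality bounds all moments of $\sqrt N\,c/w_g^N$. It also makes the tail of the sum over $k$ small, uniformly in $N$. Hence $\sqrt N\,c/w_g^N$ converges, with all its moments, to a centered normal variable of variance $\sum_k(k+1)r^{2k}=(1-r^2)^{-2}$.

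It remains to bound $y$. From $\langle V^TQ_0V\rangle=M^{-1}\sum_jQ_j$ we get $\langle z\rangle=1/M$. Let $Q^{(k)}$ be the restriction of $Q_0$ to sector $k$, which has rank $ad_k$ with $a=k/M$. Then
$$z=\text{const}+\sum_{k=1}^N(\mu_{k-1}+\mu_k)\,\mathrm{Tr}\big[Q^{(k)}V_kQ^{(k)}V_k^T\big].$$
Traceless symmetric matrices carry an absolutely irreducible representation of $SO(d)$, of dimension $(d-1)(d+2)/2$. By Schur orthogonality, the $k$th trace has variance
$$\frac{2d_k^2a^2(1-a)^2}{(d_k-1)(d_k+2)}\le2a^2 .$$
The terms are independent, so $\langle y^2\rangle\le8M^{-2}\sum_kk^2\mu_{k-1}^2\le Cs_N^2/N$. ∎

### C. Operator growth (Lemma 3)

We use the notion of operator size at finite density of Chen, Gu and Lucas [24]. The aim is to show that little weight returns from large operators to small ones.

*Strings.* On real operators, define
$$(X,Y)=\mathrm{Tr}[\tau^{\otimes M}X^TY].$$
The gates commute with $\tau^{\otimes M}$, so conjugation by a gate is an isometry. With $v=\sqrt{w_gw_e}$, an orthonormal one-qubit basis is
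$$1,\qquad a^-=\sigma^-/\sqrt{w_e},\qquad a^+=\sigma^+/\sqrt{w_g},\qquad \nu=(Q-w_e)/v .$$
Tensor products of these letters are called strings. The size of a string is its number of non-identity letters.

Let $O=VO_{\rm in}V^T$, with either $O_{\rm in}=a_0^-$ or $O_{\rm in}=\nu_0-M^{-1}\sum_j\nu_j$. By Eq. (2), $(O,a_0^-)=c$ in the first case and $(O,\nu_0)=y$ in the second.

Let $O^{(s)}$ be the part of $O$ of size $s$, and define
$$W_s=\mathbb E\|O^{(s)}\|^2,\qquad F_s=\sum_{l\le s}W_l .$$
Then $W_0=0$ and $F_s\le1$.

*One collision.* Fix $s$ and a pair $i<j$. The gate preserves the size outside the pair. It leaves unchanged the strings that equal the identity on the pair. The weight on sizes at most $s$ can therefore change only through strings of size exactly $s-1$ outside the pair. Among these, let $u_{ij}$ and $u'_{ij}$ be the parts of $O$ with one and two letters on the pair, respectively.

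Let $\Gamma$ be the block of the gate that maps one letter on the pair to two. After the collision, the part with two letters is $\Gamma u_{ij}+u''$, where $\|u''\|\le\|u'_{ij}\|$. The change in the weight on sizes at most $s$ is thus
$$\|u'_{ij}\|^2-\|\Gamma u_{ij}+u''\|^2\le2\|u'_{ij}\|^2-\tfrac12\|\Gamma u_{ij}\|^2 .\tag{S5}$$
Counting pairs of letters gives $\sum_{i<j}\|u'_{ij}\|^2=\binom{s+1}2\|O^{(s+1)}\|^2$.

To evaluate $\Gamma$, insert $Z=w_g-w_e-2v\nu$ in Eq. (1). With the unit vector $\chi_{ij}=(a_i^+a_j^-+a_i^-a_j^+)/\sqrt2$, we find
$$\Gamma a_i^\pm=-2v\sqrt p\;\nu_ia_j^\pm,\qquad \Gamma a_j^\pm=2v\sqrt p\;a_i^\pm\nu_j,\qquad \Gamma\nu_i=-\Gamma\nu_j=\sqrt{2p(1-p)}\;\chi_{ij}.$$
The five vectors on the right are mutually orthogonal.

Let $o_\omega$ be the coefficient in $O^{(s)}$ of a string $\omega$ that contains some letter $a^\pm$. Let $o_I$ be the coefficient of $\prod_{i\in I}\nu_i$, where $|I|=s$. Dropping nonnegative terms,
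$$\sum_{i<j}\|\Gamma u_{ij}\|^2\ge4v^2p\,(M-s)\sum_\omega o_\omega^2+2p(1-p)\sum_{\{I,I'\}\in J_s}(o_I-o_{I'})^2 .$$

The operator $\sum_{|I|=s}\prod_{i\in I}\nu_i$ is a function of the total excitation number, so it is conserved. It is orthogonal to both choices of $O_{\rm in}$, and hence $\sum_Io_I=0$ at all times. The smallest positive eigenvalue of the Laplacian of the Johnson graph is $M$ [25]. For $s\le M/2$ we conclude that
$$\sum_{i<j}\|\Gamma u_{ij}\|^2\ge2\gamma M\|O^{(s)}\|^2 .$$

Each pair collides at rate $1/N$, so Eq. (S5) yields
$$\frac{dF_s}{dt}\le-\gamma W_s+\frac{s(s+1)}N\,W_{s+1},\qquad 1\le s\le M/2 .\tag{S6}$$

*Closing the hierarchy.* Suppose that $K\ge2$, and put
$$\Phi=\sum_{s=1}^K2^{-s}F_s,\qquad \Psi=\sum_{s=1}^K2^{-s}W_s .$$
We have $\Phi\le2\Psi$, $\Phi(0)\le1$ and $K\le M/2$. Equation (S6) and the definition of $K$ give
$$\frac{d\Phi}{dt}\le-\gamma\Psi+\frac\gamma4\big(2\Psi+2^{-K}\big)\le-\frac\gamma4\big(\Phi-2^{-K}\big).$$
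Since $F_2\le4\Phi$, it follows that
$$F_2(t)\le4e^{-\gamma t/4}+4\cdot2^{-K}.\tag{S7}$$
For $K<2$ this bound is trivial.

*Backflow.* A collision with ancilla $j$ changes $c$ into $c\cos\theta-(O,Z_0a_j^-)\sin\theta$. The $N$ operators $Z_0a_j^-$ are orthonormal and contain only strings of size at most two. By the Bessel and Cauchy–Schwarz inequalities,
$$\frac d{dt}\mathbb E\,\mathcal B_c[t]\le\frac1N\sum_j\mathbb E|(O,Z_0a_j^-)|\le\sqrt{F_2/N}.$$

The same collision changes $z$ into $(1-p)z+p/M+f_j$, where
$$f_j=\big(O,\;p\,\nu_j-\sqrt{2p(1-p)}\,\chi_{0j}\big)$$
and $O$ now arises from the second choice of $O_{\rm in}$. The $N$ operators in this expression are orthogonal, have norm at most one, and contain only strings of size at most two.

The increase of $|z|$ is at most $|f_j|+[1/M-|z|]_+$. The last term is at most $\min\{1/M,|y|\}\le\sqrt{|y|/M}$. Since $\mathbb E\,y^2\le F_2$,
$$\frac d{dt}\mathbb E\,\mathcal B_z[t]\le\frac{F_2^{1/2}+F_2^{1/4}}{\sqrt N}.$$

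By $F_2\le1$ and Eq. (S7), the two rates add up to at most $3\sqrt{2/N}\,(e^{-\gamma t/16}+2^{-K/4})$. Integration over time gives Eq. (6). ∎
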